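\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{The dimension needed to preserve $k$ nearest neighbors in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_p(n,k)$ be the least $d$ such that every $n$-point metric space can be mapped to $\ell_p^d$ with each point keeping its $k$ nearest neighbors, in the same order. Work of Chatziafratis and Indyk and of Avdiukhin, Chatziafratis, Fischer, and Yaroslavtsev left a gap between lower bounds of order about $k$ and upper bounds of order $\operatorname{poly}(k,\log n)$. For $k\le n^{1/3}$, we determine $D_p(n,k)$ up to logarithmic factors for every $p$:
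\[
D_p(n,k)=\widetilde\Theta(k^2)\quad\text{if } 1\le p\le 2,\qquad\qquad D_p(n,k)=\widetilde\Theta(k)\quad\text{if }2<p\le\infty.
\]
For $p\le2$, the answer is $k^2\log n$ up to a factor of $O(\log^2k)$. Along the way, we show that embedding the uniform metric on $N\ge\epsilon^{-3}$ points into $\ell_1$ with distortion $1+\epsilon$ requires $\Omega(\epsilon^{-2}\log N/\log^2(1/\epsilon))$ dimensions. This improves a bound of Lee and Moharrami, and the power of $\epsilon$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\delta)$ be a metric space on $n$ points, in which ties have been broken so that all $\binom n2$ distances are distinct. For $v\in V$ and $1\le k<n$, let $N_k(v)$ be the set of the $k$ points of $V\setminus\{v\}$ closest to $v$. We write $\ell_p^d$ for $\R^d$ with the norm $\|\cdot\|_p$.

\begin{definition}[Nearest neighbor dimension]\label{def:knn}
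A map $v\mapsto x_v$ from $V$ to $\ell_p^d$ \emph{preserves $k$ nearest neighbors} if, for all $v\in V$, $u\in N_k(v)$, and $w\in V$,
\[
\delta(v,u)<\delta(v,w)\quad\Longrightarrow\quad\|x_v-x_u\|_p<\|x_v-x_w\|_p .
\]
We denote by $D_p(n,k)$ the least $d$ for which every $n$-point metric space admits such a map.
\end{definition}

In other words, a top-$k$ query at any point must return the same ranked list before and after the embedding. How many dimensions does this take? The Johnson--Lindenstrauss lemma does not answer this even for Euclidean $\delta$, since consecutive distances from a point may be arbitrarily close.

The study of top-$k$ ordinal embeddings was initiated by Chatziafratis and Indyk \cite{CI}, who showed that $\Omega(k)$ Euclidean dimensions are needed just to keep the points of each $N_k(v)$ in the right order. Avdiukhin, Chatziafratis, Fischer, and Yaroslavtsev \cite{ACFY} showed that $O(k)$ Euclidean dimensions suffice for this weaker task, in which other points may move arbitrarily close to $v$. For the task in Definition~\ref{def:knn}, they gave an embedding into $\ell_p$ of dimension polynomial in $k$ and $\log n$. Thus
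\begin{equation}\label{eq:known}
k\lesssim D_2(n,k)\le\operatorname{poly}(k,\log n),
\end{equation}
and the bounds of \cite{ACFY} for other values of $p$ leave a similar gap. Our main result determines the polynomial. In particular, the lower bound in \eqref{eq:known} is far from the truth.

\begin{theorem}\label{thm:small}
Let $1\le p\le2$, $k\ge2$, and $n\ge k^3$. Then
\[
\frac{k^2\log n}{\log^2k}\lesssim D_p(n,k)\lesssim k^2\log n .
\]
In the Euclidean case, we also have
\[
k^2\,\frac{\log n}{\log k}\lesssim D_2(n,k)\lesssim k^2\left(\frac{\log n}{\log k}\right)^2 .
\]
\end{theorem}

Here and below, implied constants are absolute unless a subscript indicates otherwise. The exponent of $k$ drops as soon as $p$ exceeds $2$.

\begin{theorem}\label{thm:large}
Let $2<p\le\infty$ and $2\le k<n$. Then
\[
\frac{k}{\log^2k}+\log n\lesssim_p D_p(n,k)\lesssim_p k\log n .
\]
\end{theorem}

\begin{example}
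Let $k=\lfloor n^{\alpha}\rfloor$ for a fixed $\alpha\in(0,1/3]$. Then $D_2(n,k)=\Theta_\alpha(k^2)$, with no logarithmic loss. On the other hand, $O(k\log k)$ dimensions suffice in $\ell_{2.01}$.
\end{example}

\begin{remark}
The upper bounds in Theorem~\ref{thm:small} hold for all $2\le k<n$. When $3$ divides $k$, the lower bounds hold even if only the unordered sets $N_k(v)$ have to be preserved. By Proposition~\ref{prop:euclid}, any improvement of our lower bound for $p=2$ would improve Alon's bound \cite{Alon} on the dimension of nearly orthogonal vectors. We do not close the logarithmic gaps in the two theorems, and for $p\le2$ we do not determine $D_p(n,k)$ when $k$ is much larger than $n^{1/3}$.
\end{remark}

\subsection{Nearly equilateral sets}

The earlier lower bounds count sign patterns of polynomials. Since the lists of neighbors can be described using $O(kn\log n)$ bits, such a count stops at dimension about $k$. We instead force a large part of the image to be nearly equilateral on average, and prove that this is impossible in low dimension.

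Suppose that all distances among $N$ points of $\ell_p^d$ lie in $[1,1+\epsilon]$, where $N$ is large in terms of $\epsilon$. Random vertices of the cube achieve this with $d=O(\epsilon^{-2}\log N)$. For $p=2$, Alon \cite{Alon} showed that this is optimal up to a factor of $O(\log(1/\epsilon))$. For $p=1$, Lee and Moharrami \cite{LM} obtained the analogous lower bound for the star metric, by an argument which relies on the center of the star. Without the center, they obtained only
\begin{equation}\label{eq:LM}
d\gtrsim\frac{\log N}{\epsilon\log(1/\epsilon)} .
\end{equation}
The next theorem gives the optimal power of $\epsilon$ in \eqref{eq:LM}, under a weaker hypothesis.

\begin{theorem}\label{thm:equi}
There is a constant $\epsilon_0>0$ with the following property. Let $1\le p\le2$ and $0<\epsilon\le\epsilon_0$, and let $x_1,\dots,x_N\in\ell_p^d$ be $N\ge\epsilon^{-3}$ distinct points such that
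\begin{equation}\label{eq:hyp}
\frac1{N^2}\sum_{u,v}\|x_u-x_v\|_p^p\le\frac{1+\epsilon}{N}\sum_v\min_{u\ne v}\|x_u-x_v\|_p^p .
\end{equation}
Then $d\gtrsim\epsilon^{-2}\log N/\log^2(1/\epsilon)$. If $p=2$, then $d\gtrsim\epsilon^{-2}\log N/\log(1/\epsilon)$.
\end{theorem}

\subsection{Related work}

Our constructions are related to representations of graphs in which edges are shorter than non-edges. For graphs of maximum degree $\Delta$, Frankl and Maehara \cite{FM} found such representations in Euclidean dimension $O(\Delta^2\log n)$, and Eaton and R\"odl \cite{ER} found representations by set intersections of the same size. In our setting, a point may be a nearest neighbor of all the others, and the order of the edge lengths is prescribed. For $p=\infty$, we adapt the bound of Adiga, Chandran, and Mathew \cite{ACM} on the cubicity of degenerate graphs.

David, Karthik, and Laekhanukit \cite{DKL} showed that $K_{m,m}$, which needs $\Omega(m)$ Euclidean dimensions, needs only $O_p(\log m)$ dimensions in $\ell_p$ for $p>2$. We use this phenomenon in Proposition~\ref{prop:large}. They also observed that for $p\in\{1,2\}$, averaging limits the gap between the edges and non-edges of $K_{m,m}$. Our lower bound combines this obstruction with expansion, which was used for related purposes by Bilu and Linial \cite{BL} and by Schechtman and Shraibman \cite{SS}. For the different problem of approximately preserving the values of local distances, see \cite{SS,JT}.

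\section{Proof of Theorem~\ref{thm:equi}}\label{sec:equi}

We write $|\cdot|$ for the norm of a real Hilbert space. By a theorem of Schoenberg \cite{Sch}, for $1\le p\le2$ there is a map $\phi$ from $\R$ to a Hilbert space with $|\phi(a)-\phi(b)|^2=|a-b|^p$. Hence $\Phi(x):=\phi(x(1))\oplus\dots\oplus\phi(x(d))$ satisfies
\begin{equation}\label{eq:schoenberg}
|\Phi(x)-\Phi(x')|^2=\|x-x'\|_p^p\qquad\text{for all }x,x'\in\R^d .
\end{equation}
For $p=2$, we take $\Phi$ to be the identity. We also recall that a ball of radius $a$ in a $b$-dimensional normed space has an $\eta$-net of size at most $(1+2a/\eta)^b$.

For $p<2$, the image of $\Phi$ is infinite-dimensional. We therefore need a version of the bound of Kabatiansky and Levenshtein \cite{KL} for spherical codes that are merely correlated with a low-dimensional subspace. Its proof combines the linear programming method with the tensor power argument of Welch \cite{Welch}.

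\begin{lemma}\label{lem:code}
Let $0<\eta\le1/100$, and let $y_1,\dots,y_M$ be $M\ge\eta^{-3}$ unit vectors in a Hilbert space with $\ip{y_u}{y_v}\le\eta$ for all $u\ne v$. If an orthogonal projection $\Pi$ of rank $R$ satisfies $|\Pi y_v|^2\ge1/2$ for all $v$, then $R\gtrsim\eta^{-2}\log M/\log(1/\eta)$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be the largest integer with $M\ge\eta^{-(2t+1)}$, so that $t\ge\log M/(5\log(1/\eta))$. Let $K=\ip{y_u}{y_v}$, where $u,v$ are independent and uniform. Note that $\E K^j=|\E y_v^{\otimes j}|^2\ge0$ for all $j$. We claim that $\kappa:=(\E K^{2t})^{1/(2t)}$ is at most $16\eta$. In proving this, we may assume that $\kappa\ge2\eta$. Consider
\[
g(z)=(z-\eta)(z+2\eta)^{2t}=\sum_{j=0}^{2t+1}(2\eta)^{2t+1-j}\left[\binom{2t}{j-1}-\frac12\binom{2t}{j}\right]z^j .
\]
Since $g(K)\le0$ unless $u=v$, we have $\E g(K)\le4^t/M\le\eta(2\eta)^{2t}$. The coefficients of $g$ with $j>t$ are non-negative, and the one with $j=2t$ is at least $\eta$. For $j\le t$, we use $0\le\E K^j\le\kappa^j$. After dividing by $\eta$, this gives
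\[
\kappa^{2t}\le(2\eta)^{2t}+\sum_{j=0}^t\binom{2t}{j}(2\eta)^{2t-j}\kappa^j\le2(8\eta\kappa)^t,
\]
and the claim follows.

On the other hand, $\E K^{2t}$ is the squared Hilbert--Schmidt norm of the operator $\E\,(y_v^{\otimes t})(y_v^{\otimes t})^*$. Multiplying on both sides by $\Pi^{\otimes t}$ does not increase this norm. It produces an operator of trace $\E|\Pi y_v|^{2t}\ge2^{-t}$ and rank at most $\binom{R+t-1}{t}\le(e(R+t)/t)^t$. By the Cauchy--Schwarz inequality,
\[
(16\eta)^{2t}\ge\E K^{2t}\ge\left(\frac{t}{4e(R+t)}\right)^t .
\]
Thus $R+t\ge t/(1024e\eta^2)$. Since $\eta\le1/100$, we conclude that $R\gtrsim t/\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
The plan is as follows. The hypothesis implies that $\Phi$ sends most of the points close to a spherical code. If every coordinate took few values, this code would lie in a subspace of dimension not much larger than $d$. We cannot afford to round the coordinates to accuracy $\epsilon$, but Lemma~\ref{lem:code} requires only constant accuracy. For this, $O(\log(1/\epsilon))$ values per coordinate suffice, apart from unusually large entries. These are so rare that many of the points nearly agree on all of them.

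Write $\rho(u,v)=\|x_u-x_v\|_p^p$ and $\nu_v=\min_{u\ne v}\rho(u,v)$. Expectations are over independent uniform $u,v\in[N]$. Rescale so that $\E\nu_v=2$, and hence $\E\rho(u,v)\le2+2\epsilon$. By placing the origin at a suitable one of the points, we may assume that $\E\|x_v\|_p^p\le3$. Let $y_v=\Phi(x_v)-\E\Phi(x_u)$ and $s=\E|y_v|^2$. By \eqref{eq:schoenberg}, $2s=\E\rho(u,v)$, so $s\le1+\epsilon$.

\smallskip
\emph{Step 1: a spherical code.} Since $\rho(u,v)\ge\max\{\nu_u,\nu_v\}$ for $u\ne v$,
\[
2+2\epsilon\ge\E\max\{\nu_u,\nu_v\}-\frac2N=2+\frac12\E|\nu_u-\nu_v|-\frac2N .
\]
By Jensen's inequality, $\E|\nu_v-2|\le8\epsilon$. Next, for each $v$ we have $|y_v|^2+s=\E_u\rho(u,v)\ge(1-\epsilon)\nu_v$. Thus $Z_v:=|y_v|^2+s-(1-\epsilon)\nu_v$ is non-negative, with mean $2s-2+2\epsilon\le4\epsilon$. In particular, $|s-1|\le\epsilon$. From
\[
|y_v|^2-1=Z_v-(s-1)+(\nu_v-2)-\epsilon\nu_v,
\]
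we get $\E\big||y_v|^2-1\big|\le15\epsilon$. By Markov's inequality, there is a set $U_0$ of at least $3N/4$ indices $v$ for which both $|\nu_v-2|$ and $\big||y_v|^2-1\big|$ are at most $100\epsilon$. For distinct $u,v\in U_0$,
\[
2\ip{y_u}{y_v}=|y_u|^2+|y_v|^2-\rho(u,v)\le300\epsilon .
\]
Therefore the unit vectors $y_v/|y_v|$, $v\in U_0$, have pairwise inner products at most $\eta:=200\epsilon$. If $p=2$, they lie in $\R^d$, and Lemma~\ref{lem:code} completes the proof.

\smallskip
\emph{Step 2: large entries.} For general $p$, we may assume that $d\le\epsilon^{-2}\log N$. Let $\sigma_j=(\E|x_v(j)|^p)^{1/p}$, so that $\|\sigma\|_p\le3$, and let $\theta=\epsilon^5$. Write $x_v=x_v'+x_v''$, where $x_v'$ consists of the entries with $|x_v(j)|>\sigma_j/\theta$. On average, $x_v'$ has at most $\theta d$ non-zero entries. Hence there are at least $N/4$ indices $v\in U_0$ for which $\|x_v\|_p\le12$ and $x_v'$ has at most $b:=\lfloor4\theta d\rfloor$ non-zero entries. For small $\epsilon_0$, the vectors of norm at most $12$ with at most $b$ non-zero entries have a $(1/10)$-net of size at most
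\[
\binom db241^b\le(200/\theta)^{4\theta d}\le N^{\epsilon}.
\]
So there are $z\in\R^d$ and $U\subseteq U_0$ with $|U|\ge N^{1-\epsilon}/4$ such that $\|x_v\|_p\le12$ and $\|x_v'-z\|_p\le1/10$ for all $v\in U$. Note that $|U|\ge\epsilon^{-3}/16\ge\eta^{-3}$ and $\log|U|\gtrsim\log N$.

\smallskip
\emph{Step 3: rounding.} Let $T_j$ consist of $0$ and the numbers $\pm1.01^i\sigma_j/100$, $i\ge0$, of absolute value at most $\sigma_j/\theta$. Then $|T_j|\lesssim\log(1/\epsilon)$, and every real $a$ with $|a|\le\sigma_j/\theta$ is within $(|a|+\sigma_j)/100$ of $T_j$. For $v\in U$, the $\ell_p$ distance from $x_v$ to the grid $T=z+\prod_jT_j$ is therefore at most
\[
\frac1{10}+\frac{12+3}{100}=\frac14 .
\]
Since $\Phi$ acts coordinatewise, the vectors $\Phi(x)-\E\Phi(x_u)$, $x\in T$, span a subspace of dimension $R\le1+\sum_j|T_j|\lesssim d\log(1/\epsilon)$. For $v\in U$, the squared distance from $y_v$ to this subspace is at most $4^{-p}\le|y_v|^2/2$, by \eqref{eq:schoenberg}. Applying Lemma~\ref{lem:code} to the vectors $y_v/|y_v|$, $v\in U$, we obtain
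\[
d\log(1/\epsilon)\gtrsim\frac{\log N}{\epsilon^2\log(1/\epsilon)} .\qedhere
\]
\end{proof}

\section{Application to nearest neighbors: Proof of Theorem~\ref{thm:small}}\label{sec:small}

\subsection{The lower bounds}

Every total order on the pairs of a finite set is induced by a metric with distances in $[1,2]$. Also, $D_p(n,k)$ is non-decreasing in $k$, and it is non-decreasing in $n$ because we may add far away points. The following standard packing argument handles bounded $k$.

\begin{lemma}\label{lem:star}
For $1\le p\le\infty$ and $n\ge3$, we have $D_p(n,1)\ge\log_3(n-1)$.
\end{lemma}

\begin{proof}
Take a metric in which one point $o$ is the nearest neighbor of all the others, and a map preserving nearest neighbors with $x_o=0$. For distinct $u,v\ne o$, we have $\|x_u-x_v\|_p>\max\{\|x_u\|_p,\|x_v\|_p\}$. In particular, these vectors are non-zero. If $a=\|x_u\|_p\le b=\|x_v\|_p$, then $\|x_u-(a/b)x_v\|_p>b-(b-a)=a$. So the $n-1$ unit vectors $x_v/\|x_v\|_p$ are $1$-separated, and comparing volumes gives $n-1\le3^d$.
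\end{proof}

We will use the existence of cubic bipartite expanders (see, e.g., \cite{HLW}) in the following form. There is a constant $C_0$ such that, for all large $a$, some simple $3$-regular bipartite graph $H$ with sides $I_1,I_2$ of size $a$ satisfies
\begin{equation}\label{eq:poincare}
\E_{i,i'\in I_b}|c_i-c_{i'}|^2\le C_0\,\E_{ij\in E(H)}|c_i-c_j|^2\qquad(b=1,2)
\end{equation}
for all vectors $(c_i)$ in a Hilbert space.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:small}]
By Lemma~\ref{lem:star}, we may assume that $k$ is large. Let $m=\lfloor k/3\rfloor$ and $a=\lfloor n/(2m)\rfloor$. Form a graph $G$ by replacing each vertex $i$ of $H$ by an independent set $V_i$ of size $m$, and each edge of $H$ by a complete bipartite graph. Then $G$ is $3m$-regular and has $2am\le n$ vertices. Choose a metric in which all edges of $G$ are shorter than all non-edges, so that $N_{3m}(v)$ is the neighborhood of $v$ in $G$. By monotonicity, there is a map $v\mapsto x_v$ to $\ell_p^d$, $d=D_p(n,k)$, which preserves $3m$ nearest neighbors.

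Let $\rho(u,v)=\|x_u-x_v\|_p^p$, and let $\tau_v$ be the maximum of $\rho(u,v)$ over the neighbors $u$ of $v$. Then
\begin{equation}\label{eq:radius}
\rho(v,w)>\tau_v\qquad\text{for all non-neighbors }w\ne v\text{ of }v .
\end{equation}
Let $\bar\tau$ be the average of $\tau_v$ over $X=\bigcup_{i\in I_1}V_i$. By exchanging the sides, we may assume that the average over the other side is at least $\bar\tau$.

Let $c_i=\E_{v\in V_i}\Phi(x_v)$ and $s_i=\E_{v\in V_i}|\Phi(x_v)-c_i|^2$, and let $S_b=\E_{i\in I_b}s_i$. By \eqref{eq:schoenberg}, for all $i,j$,
\begin{equation}\label{eq:blocks}
\E_{u\in V_i,\,v\in V_j}\,\rho(u,v)=s_i+s_j+|c_i-c_j|^2 .
\end{equation}
Taking $i=j$ and using \eqref{eq:radius}, we find that $S_1,S_2\ge(1-1/m)\bar\tau/2$. Averaging \eqref{eq:blocks} over the edges of $H$ instead gives
\[
S_1+S_2+\E_{ij\in E(H)}|c_i-c_j|^2\le\bar\tau .
\]
Consequently, $2S_1\le(1+1/m)\bar\tau$ and $\E_{ij\in E(H)}|c_i-c_j|^2\le\bar\tau/m$. By \eqref{eq:blocks} and \eqref{eq:poincare},
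\[
\E_{u,v\in X}\,\rho(u,v)=2S_1+\E_{i,i'\in I_1}|c_i-c_{i'}|^2\le\left(1+\frac{C_0+1}{m}\right)\bar\tau .
\]
Since $X$ is independent in $G$, it follows from \eqref{eq:radius} that the points $x_v$, $v\in X$, are distinct and satisfy \eqref{eq:hyp} with $\epsilon=(C_0+1)/m$. Their number is $am\ge n/4\ge m^3\ge\epsilon^{-3}$. Both lower bounds now follow from Theorem~\ref{thm:equi}.
\end{proof}

\subsection{The upper bounds}

We prove all our upper bounds in a slightly more general setting.

\begin{definition}\label{def:real}
Let $G=([n],E)$ be a graph with a total order on $E$, and let $P(v)=\{u<v:uv\in E\}$. For an integer $r\ge2$, we call $G$ an \emph{ordered $r$-degenerate graph} if $|P(v)|\le r$ for all $v$. A \emph{realization} of $G$ in $\ell_p^d$ is a map $[n]\to\ell_p^d$ under which the edge lengths are strictly increasing in the given order, and every edge is strictly shorter than every non-edge.
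\end{definition}

Given $(V,\delta)$, join each $v$ to the points of $N_k(v)$, and order the edges by $\delta$. Any $s$ vertices span at most $ks$ edges, so after relabeling the vertices, this is an ordered $2k$-degenerate graph. If $u\in N_k(v)$ and $\delta(v,u)<\delta(v,w)$, then $vw$ is either a non-edge or a later edge than $vu$. Hence \emph{every realization of this graph preserves $k$ nearest neighbors}. The upper bounds in Theorem~\ref{thm:small} therefore follow from the next two propositions with $r=2k$.

To obtain the exact order of the edges, we use the Poincar\'e--Miranda theorem.

\begin{lemma}[\cite{Mir}]\label{lem:PM}
Let $a<b$, and let $g:[0,1]^E\to\R^E$ be continuous. Suppose that, for every $e\in E$, we have $g_e(t)\le a$ whenever $t_e=0$ and $g_e(t)\ge b$ whenever $t_e=1$. Then the image of $g$ contains $[a,b]^E$.
\end{lemma}

\begin{proposition}\label{prop:all}
For $1\le p<\infty$, every ordered $r$-degenerate graph on $n\ge2$ vertices has a realization in $\ell_p^d$ with $d\lesssim r^2\log n$.
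\end{proposition}

\begin{proof}
Each vertex will own a sparse random set of coordinates, and will borrow a few coordinates from each earlier neighbor. We tune an edge by changing the values on the borrowed coordinates. The total effect of all other overlaps is bounded in advance, whatever the values turn out to be.

Let $Q=200r$, $Q'=1200Q$, $\ell=\lceil C\log n\rceil$, and $L=Q\ell$, where $C$ is a large constant. The coordinates are indexed by $[L]\times[Q']$, so $d\lesssim r^2\log n$. For each vertex $v$ and each row $i\in[L]$, we make the following independent choices. Let $h_v(i)$ be uniform in $[Q']$. Let $\pi_v(i)$ equal each $u\in P(v)$ with probability $1/Q$, and leave it undefined otherwise. Set $A_v=\{(i,h_v(i)):i\in[L]\}$ and, for $u<v$,
\[
B_{uv}=\{(i,h_u(i)):\pi_v(i)=u,\ h_u(i)\ne h_v(i)\}\subseteq A_u .
\]
The union $T_v=A_v\cup\bigcup_{u\in P(v)}B_{uv}$ is disjoint, and it has at most two elements in each row.

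Call a row $i$ \emph{bad} for a pair $u<v$ if $\pi_u(i)$ and $\pi_v(i)$ are defined and equal, or if two distinct vertices $w,w'\in\{u,v,\pi_u(i),\pi_v(i)\}$ have $h_w(i)=h_{w'}(i)$. This has probability at most $r/Q^2+6/Q'=1/(100Q)$. If row $i$ is not bad, then an element of $T_u\cap T_v$ in this row must be $(i,h_w(i))$ with $w\in\{u,\pi_u(i)\}\cap\{v,\pi_v(i)\}$. This forces $w=u=\pi_v(i)$, so the element lies in $B_{uv}$. By the Chernoff bound and the union bound, we may fix the choices so that every pair has at most $\ell/50$ bad rows, and $\ell/2\le|B_{uv}|\le2\ell$ for all $v$ and $u\in P(v)$. In particular,
\begin{equation}\label{eq:overlap}
|(T_u\cap T_v)\setminus B_{uv}|\le\ell/25\qquad\text{for all }u<v .
\end{equation}

For $t\in[0,1]^E$, let
\[
x_v=a_v\mathbf 1_{A_v}+\sum_{u\in P(v)}t_{uv}\mathbf 1_{B_{uv}},
\]
where $a_v=a_v(t)\ge0$ is chosen so that $\|x_v\|_p^p=L$. Since $\sum_u|B_{uv}|\le L/100$, the function $a_v$ is well defined and continuous, with values in $[0.99,1]$. Let $\omega(a,b)=a^p+b^p-|a-b|^p$. On $[0,1]^2$, this function takes values in $[0,2]$ and vanishes when $ab=0$. Moreover, $\omega(a,1)\ge1$ for $a\ge1/2$. We have
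\[
\|x_u-x_v\|_p^p=2L-g_{uv}(t),\qquad\text{where }g_{uv}(t)=\sum_{j\in T_u\cap T_v}\omega(x_u(j),x_v(j)).
\]
By \eqref{eq:overlap}, $g_{uv}(t)\le\ell/10$ if $uv$ is a non-edge or an edge with $t_{uv}=0$. If $uv$ is an edge with $t_{uv}=1$, then $g_{uv}(t)\ge|B_{uv}|\ge\ell/2$. By Lemma~\ref{lem:PM}, we can choose $t$ so that the numbers $g_e(t)$, $e\in E$, lie in $(\ell/10,\ell/2)$ and are strictly decreasing in the given order. This is a realization.
\end{proof}

\begin{proposition}\label{prop:euclid}
Suppose that $\R^d$ contains unit vectors $e_1,\dots,e_n$ with $|\ip{e_u}{e_v}|\le1/(200r)$ for $u\ne v$. Then every ordered $r$-degenerate graph on $n$ vertices has a realization in $\ell_2^d$. Such vectors exist with $d\lesssim r^2\lceil\log n/\log r\rceil^2$.
\end{proposition}

\begin{proof}
Let $a=1/(10r)$. For $t\in[0,1]^E$, let $y_v=e_v+a\sum_{u\in P(v)}t_{uv}e_u$, and put $t_{uv}=0$ for non-edges. When we expand $\ip{y_u}{y_v}$ or $|y_v|^2$, the terms $\ip{e_w}{e_{w'}}$ with $w\ne w'$ contribute at most $(1+ar)^2/(200r)\le a/10$ in absolute value. The terms with $w=w'\in P(u)\cap P(v)$ contribute at most $ra^2=a/10$. Hence
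\[
\big||y_v|^2-1\big|\le a/5\qquad\text{and}\qquad|\ip{y_u}{y_v}-at_{uv}|\le a/5\quad(u\ne v).
\]
So the unit vectors $x_v=y_v/|y_v|$ satisfy $\ip{x_u}{x_v}\le a/4$ if $t_{uv}=0$, and $\ip{x_u}{x_v}\ge3a/4$ if $t_{uv}=1$. As before, Lemma~\ref{lem:PM} gives a realization.

The last assertion follows from the usual Reed--Solomon construction. Let $b=\lceil\log n/\log r\rceil$, and let $q\in[200rb,400rb]$ be prime. There are $q^b\ge n$ polynomials of degree less than $b$ over $\mathbb F_q$. The normalized indicator vectors of their graphs lie in $\R^{q^2}$ and have inner products in $[0,b/q]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

\subsection{The upper bound}

By the discussion after Definition~\ref{def:real}, it suffices to prove the following.

\begin{proposition}\label{prop:large}
For $2<p\le\infty$, every ordered $r$-degenerate graph on $n\ge2$ vertices has a realization in $\ell_p^d$ with $d\lesssim_p r\log n$.
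\end{proposition}

\begin{proof}
We may assume that $r\le n$. Fix numbers $\lambda_e\in(0,1)$ which are strictly increasing in the given order on $E$.

Suppose first that $p<\infty$. A perturbation of size $\epsilon$ changes $|a-b|^p$ by a quantity with a non-zero second-order term if $a\ne b$, but only by $O(\epsilon^p)=o(\epsilon^2)$ if $a=b$. This lets us simulate an indefinite bilinear form on differently colored vertices. Such a form can encode the ordered graph in $O(r)$ dimensions.

Fix a proper coloring $c:[n]\to\{0,1\}^m$ with $m=\lceil\log_2(r+1)\rceil$, and let $h(u,v)$ be the Hamming distance between $c(u)$ and $c(v)$.

\smallskip
\emph{Step 1: the bilinear form.} As in \cite{AFR}, we encode a sparse pattern by polynomials of low degree. For $\Lambda\ge1$, let
\[
q_v(z)=\sum_{u\in P(v)}\frac{\Lambda^u\lambda_{uv}}{h(u,v)}\prod_{w\in P(v)\setminus\{u\}}\left(\frac{z-w}{u-w}\right)^2+2\Lambda^v\prod_{w\in P(v)}(z-w)^2 .
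\]
Let $\beta_v\in\R^{2r+1}$ be the coefficient vector of $q_v$, and let $\alpha_u=\Lambda^{-u}(1,u,\dots,u^{2r})$, so that $\ip{\alpha_u}{\beta_v}=\Lambda^{-u}q_v(u)\ge0$. For $u<v$, this equals $\lambda_{uv}/h(u,v)$ if $uv\in E$, and is at least $2$ otherwise. For $u>v$, it tends to $0$ as $\Lambda\to\infty$. Put
\[
M(u,v)=\ip{\alpha_u}{\beta_v}+\ip{\alpha_v}{\beta_u}.
\]
We fix $\Lambda$ so large that the values of $h(u,v)M(u,v)$ on edges are less than $1$ and strictly increasing in the given order. On non-edges with $c(u)\ne c(v)$, these values are at least $2$.

\smallskip
\emph{Step 2: pairs of different colors.} Choose $s_v\ge0$ so that $|\alpha_v|^2+|\beta_v|^2+s_v^2$ has the same value $R$ for all $v$. Let $D=4r+4$, and for $i\in[m]$ define $z_v^i\in\R^D$ by
\[
z_v^i=\begin{cases}(\alpha_v,\beta_v,s_v,0)&\text{if }c(v)_i=0,\\(-\beta_v,-\alpha_v,0,s_v)&\text{if }c(v)_i=1.\end{cases}
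\]
If $c(u)_i\ne c(v)_i$, then $|z_u^i-z_v^i|^2=2R+2M(u,v)$. For each $i$, give $v$ the $2D$ coordinates $c(v)_i\pm\epsilon z_v^i(j)$, $j\in[D]$. We let $\epsilon\to0$ with everything else fixed. If $c(u)_i=c(v)_i$, these coordinates contribute $O(\epsilon^p)=o(\epsilon^2)$ to the $p$th power of the distance between $u$ and $v$. Otherwise, since $|1+a|^p+|1-a|^p=2+p(p-1)a^2+O(a^4)$, they contribute
\[
W+2p(p-1)\epsilon^2M(u,v)+o(\epsilon^2),\qquad\text{where }W=2D+2p(p-1)\epsilon^2R .
\]
Next, for every $S\subseteq[m]$ with $|S|\ge2$, give $v$ the coordinate $W^{1/p}\cdot\big(\sum_{i\in S}c(v)_i\bmod2\big)$. Two distinct colors have different parities on exactly $2^{m-1}$ subsets of $[m]$, of which $h(u,v)$ are singletons. So when $c(u)\ne c(v)$, the $p$th power of the distance is now
\[
2^{m-1}W+2p(p-1)\epsilon^2h(u,v)M(u,v)+o(\epsilon^2).
\]
By Step~1, we may fix $\epsilon>0$ so that the edges are correctly ordered, and are shorter than all non-edges whose endpoints have different colors.

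\smallskip
\emph{Step 3: pairs of the same color.} Here we use codes, as in \cite{DKL}. Since $2^{1-p}<1/2$, for some $b\lesssim_p\log n$ there are vectors $y_1,\dots,y_n\in\{\pm b^{-1/p}\}^b$, any two of which differ in more than $2^{1-p}b$ positions (random vectors will do). Thus $\|y_v\|_p=1$ and $\|y_u-y_v\|_p^p>2$ for $u\ne v$. Add a block of $b$ coordinates for each color. Give $v$ the vector $Ky_v$ in the block of its own color, and zero in the other blocks. For pairs of different colors, this adds exactly $2K^p$ to the $p$th power of the distance. For large $K$, it makes every pair of the same color longer than every pair of different colors. Since the coloring is proper, we have obtained a realization. Its dimension is at most $2mD+2^m+2^mb\lesssim_p r\log n$.

\smallskip
Finally, suppose that $p=\infty$. We add edge lengths to the construction of \cite{ACM}. For $A\subseteq[n]$, let $f_A(v)=v$ for $v\in A$, and
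\[
f_A(v)=2n+\min\big(\{v\}\cup\{u+\lambda_{uv}:u\in A\cap P(v)\}\big)\qquad\text{for }v\notin A .
\]
Every edge satisfies $|f_A(u)-f_A(v)|\le2n+\lambda_{uv}$. Indeed, the difference is less than $n$ if both or neither of $u,v$ lie in $A$. If $u\in A$ and $v\notin A$, then $f_A(v)-f_A(u)$ is positive, and it is at most $2n+\lambda_{uv}$ if $u<v$ and at most $2n+v-u<2n$ if $u>v$.

Now let $u<v$, and suppose that $A\cap(P(v)\cup\{u,v\})=\{u\}$. Then $f_A(v)-f_A(u)$ equals $2n+\lambda_{uv}$ if $uv\in E$, and is at least $2n+1$ otherwise. If $A$ contains each vertex independently with probability $1/(r+2)$, this event has probability at least $1/(e(r+2))$. So there are $O(r\log n)$ sets $A$ such that it occurs at least once for every pair. The corresponding functions $f_A$ are the coordinates of a realization.
\end{proof}

\begin{remark}
Any $M\ge2$ consistent comparisons of the form $\delta(v,u)<\delta(v,w)$ involve a graph with at most $3M$ vertices and $2M$ edges, which is $O(\sqrt M)$-degenerate. By Proposition~\ref{prop:large}, they can all be satisfied in $\ell_p^d$ with $d\lesssim_p\sqrt M\log M$, for every $p>2$. This improves the bounds $O(M)$ for finite $p>2$ and $O(M^{2/3})$ for $p=\infty$ from \cite{ACFY}.
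\end{remark}

\subsection{The lower bound}

For non-integer $p$, comparisons of distances are not polynomial inequalities, so we cannot count sign patterns directly. Instead, we force a gap between short and long distances, and then discretize. The gap comes from the absence of large equilateral sets. Almost linear bounds on the size of exactly equilateral sets are due to Alon and Pudl\'ak \cite{AP} and to Ge, Xu, and Zhou \cite{GXZ}. We need a bound which tolerates a small error, and we prove it by the same method of low-rank approximation.

\begin{lemma}\label{lem:rank}
Let $2<p<\infty$ and $m\ge2$. If $x_1,\dots,x_m\in\ell_p^d$ satisfy $1\le\|x_u-x_v\|_p^p\le1+1/m$ for all $u\ne v$, then $d\gtrsim_p m/\log^2m$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large, $d\le m$, and $x_1=0$. Then $\|x_v\|_p^p\le2$ for all $v$. Let $\theta=\theta(p)\in(0,1/2)$ be a small constant. Partition $\R$ into intervals with endpoints $\pm((1+\theta)^i-1)/m$, $i\ge0$. Each interval $I$ has length $|I|=\theta(1/m+\dist(0,I))$, and $O_p(\log m)$ of them meet $[-2,2]$. Let $c_I$ be the midpoint of $I$, and let $3I$ be the concentric interval of three times the length.

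Fix a coordinate $j$, and write $a_v=x_v(j)$. We decompose the matrix $(|a_u-a_v|^p)_{u,v}$. If $a_u\in I$ and $a_v\notin3I$, then
\[
|a_u-a_v|^p=|c_I-a_v|^p\left(1+\frac{a_u-c_I}{c_I-a_v}\right)^p,
\]
and the fraction has absolute value at most $1/3$. Truncating the binomial series after $O_p(\log m)$ terms causes an error of at most $m^{-2}$. Form the matrix of these truncations, with all remaining entries equal to zero. For each $I$, its rows with $a_u\in I$ span a space of dimension $O_p(\log m)$, so its rank is $O_p(\log^2m)$.

The remaining entries form blocks $\{a_u\in I,\ a_v\in3I\}$, on which $(a_u-a_v)/|I|\in[-2,2]$. The periodic extension of $z\mapsto|z|^p$ from $[-2,2]$ is Lipschitz, so its Fourier series converges absolutely. Hence each block is a linear combination of rank-one matrices with entries of modulus one, with coefficients of total modulus $O_p(|I|^p)$. Its nuclear norm is therefore $O_p(|I|^p\cdot\#\{v:a_v\in3I\})$. If $a_v\in3I$, then $|I|\le\theta(1/m+|a_v|+|I|)$, so $|I|\le\xi_v:=2\theta(1/m+|a_v|)$ and $I\subseteq[a_v-2\xi_v,a_v+2\xi_v]$. It follows that $\sum_{I:\,a_v\in3I}|I|^p\le(4\xi_v)^p$. Summing over all blocks and coordinates, the total nuclear norm is at most
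\[
C_p\theta^p\sum_{v}\sum_j\big(1/m+|x_v(j)|\big)^p\le m/4
\]
for sufficiently small $\theta$, where $C_p$ depends only on $p$.

Let $J$ be the all-ones matrix. The matrix $(\|x_u-x_v\|_p^p)_{u,v}$ differs from $J-\mathrm{Id}$ by at most $1/m$ in each entry, and the truncation errors also sum to at most $1/m$ in each entry. Each of these two error matrices has nuclear norm at most $\sqrt m$. Thus $\mathrm{Id}$ is within nuclear distance $m/4+2\sqrt m\le m/2$ of a matrix of rank $O_p(d\log^2m)$. Any such matrix has rank at least $m/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
The term $\log n$ comes from Lemma~\ref{lem:star}. For the other term, we may assume that $k$ is large. Let $m$ be the largest even integer with $2m+1\le k$, and let $d=D_p(n,k)\ge D_p(2m+2,2m+1)$. Then every metric on $2m+2$ points has a map to $\ell_p^d$ which preserves all comparisons between pairs sharing a point.

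Take disjoint sets $A,B$ of size $m$, and two further points $o,o'$. Given a graph $\Gamma$ on $A$, order the pairs so that
\[
E(\Gamma)\ <\ \{o\}\times A\ <\ \{o\}\times B\ <\ \binom B2\ <\ \{o'\}\times B\ <\ \{o'\}\times A\ <\ \binom A2\setminus E(\Gamma),
\]
with all other pairs last, and take a map as above. For an edge $uv$ of $\Gamma$, a non-edge $u'v'$ of $\Gamma$, any $w\in A$, and distinct $b,b'\in B$, we have
\begin{gather*}
\|x_u-x_v\|_p<\|x_v-x_o\|_p,\qquad\|x_w-x_o\|_p<\|x_o-x_b\|_p<\|x_b-x_{b'}\|_p,\\
\|x_b-x_{b'}\|_p<\|x_b-x_{o'}\|_p<\|x_{o'}-x_{v'}\|_p<\|x_{u'}-x_{v'}\|_p .
\end{gather*}
Normalize so that $x_o=0$ and the smallest distance within $B$ is $1$, and let $\lambda\ge1$ be the largest distance within $B$. Then $A$ is mapped into the unit ball, edges of $\Gamma$ have length less than $1$, and non-edges of $\Gamma$ have length greater than $\lambda$.

If $p=\infty$, we follow Roberts \cite{Rob} and take $\Gamma$ to be the complement of a perfect matching. Each matched pair differs by more than $1$ in some coordinate. Two matched pairs cannot use the same coordinate, since then the lowest of the four points would differ by more than $1$ from the higher point of the other pair. Hence $d\ge m/2$.

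If $p<\infty$ and $\lambda^p\le1+1/m$ for some $\Gamma$, then we apply Lemma~\ref{lem:rank} to $B$. Otherwise, $\lambda\ge1+1/(2pm)$ for every $\Gamma$. Move the images of $A$ to nearest points of a fixed $1/(8pm)$-net of the unit ball. Then $\Gamma$ consists exactly of the pairs at distance less than $1+1/(4pm)$, so it is determined by the rounded points. Therefore
\[
2^{\binom m2}\le(1+16pm)^{dm},
\]
and $d\gtrsim_p m/\log m$. In all cases, $d\gtrsim_p k/\log^2k$.
\end{proof}

\end{document}
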